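\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}

\title{$Z$-polynomials of products and sums of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\gamma$-vector of the $Z$-polynomial of an Eulerian poset can be read off from its $\vc\vd$-index, expanded in a basis built from Boolean lattices. We then prove that this expansion is nonnegative on a class of polytopes that is closed under products, free sums and joins. As a consequence, the $Z$-polynomial is $\gamma$-positive for Hanner polytopes, for cubical zonotopes, and for all iterated products and sums of simple and simplicial polytopes.
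\end{abstract}

\maketitle

\section{Introduction}

In order to extend the $h$-vector to non-simplicial polytopes, Stanley \cite{stanley-toric} attached to each Eulerian poset $P$ its \emph{toric $g$-polynomial} $g_P(t)\in\Z[t]$. If $P$ has rank $r$ and rank function $\rho$, it is determined by three requirements:
\begin{enumerate}[\normalfont(i)]
\item $g_P(t)=1$ when $r=0$.
\item $\deg g_P(t)<r/2$ when $r>0$.
\item $t^r g_P(t^{-1})=\sum_{x\in P}g_{[\zero,x]}(t)\,(t-1)^{r-\rho(x)}$.
\end{enumerate}
This is a basic example of a Kazhdan--Lusztig--Stanley polynomial. Proudfoot \cite{proudfoot} showed that every such theory has a palindromic \emph{$Z$-polynomial}, which here is
\begin{equation}\label{eq:Z}
Z_P(t)=\sum_{x\in P}t^{\rho(x)}\,g_{[\zero,x]}(t^{-1})\,g_{[x,\one]^*}(t).
\end{equation}
The star denotes the dual poset. By palindromicity there are unique integers $\gamma_k$ with
\[
Z_P(t)=\sum_{0\le k\le r/2}\gamma_k\,t^k(1+t)^{r-2k}.
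\]
One says that $Z_P(t)$ is \emph{$\gamma$-positive} if no $\gamma_k$ is negative. This implies that its coefficients are unimodal.

We identify a convex polytope with its face lattice, whose rank is the dimension plus one. Ferroni and Riccardi \cite{ferroni-riccardi} proved that $Z_P(t)$ is the toric $h$-polynomial of the poset of intervals of $P$. When that poset is the face lattice of a polytope, called an antiprism of $P$, the unimodality of $Z_P(t)$ follows from Karu's hard Lefschetz theorem \cite{karu}. Some polytopes have no antiprism \cite{dobbins}, and even when there is one, this argument does not give $\gamma$-positivity.

For matroids the picture is complete: Ferroni, Matherne, Stevens and Vecchi \cite{FMSV} proved that all $Z$-polynomials are $\gamma$-positive, using the deletion formula of Braden and Vysogorets \cite{braden-vysogorets}. To our knowledge, the corresponding question for polytopes is open.

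\subsection*{Main results}

We do not answer this question for all polytopes. We answer it, in a stronger form, for a class that contains the simple and the simplicial polytopes and is closed under the standard ways of combining two polytopes.

Let $\Psi(P)\in\Z\langle\vc,\vd\rangle$ be the $\vc\vd$-index of $P$, recalled in Section~\ref{ssec:cd}. Let $\beta_n$ be the $\vc\vd$-index of the Boolean lattice of rank $n\ge1$, so that $\beta_1=1$, $\beta_2=\vc$ and $\beta_3=\vc^2+\vd$. The product
\begin{equation}\label{eq:basis}
\beta_{n_0}\,\vd\,\beta_{n_1}\,\vd\cdots\vd\,\beta_{n_k}\qquad(k\ge0,\ n_0,\dots,n_k\ge1)
\end{equation}
equals $\vc^{n_0-1}\vd\cdots\vd\,\vc^{n_k-1}$ plus monomials of the same degree with more than $k$ letters $\vd$. These products therefore form a basis of $\Z\langle\vc,\vd\rangle$, which we call the \emph{Boolean basis}. For a basis element $u$, let $\langle u\rangle_P$ be its coefficient in $\Psi(P)$. Note that $\vd^i\beta_m\vd^j$ is a basis element, because $\beta_1=1$.

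\begin{theorem}\label{thm:formula}
Let $P$ be an Eulerian poset of rank $r\ge1$. Then
\[
Z_P(t)=\sum_{0\le k<r/2}\Bigl(\,\sum_{i+j=k}\langle\vd^i\beta_{r-2k}\,\vd^j\rangle_P\Bigr)\,t^k(1+t)^{r-2k}.
\]
In the inner sum, the term with $j=0$ is the coefficient of $t^k$ in $g_P(t)$, and the term with $i=0$ is the coefficient of $t^k$ in $g_{P^*}(t)$.
\end{theorem}

When $r=2k+1$, the inner sum consists of $k+1$ copies of $\langle\vd^k\rangle_P$.

Let $\cK$ be the set of nonnegative integer combinations of the elements \eqref{eq:basis}. We call a polytope \emph{Boolean-positive} if every interval of positive rank in its face lattice has $\vc\vd$-index in $\cK$. By Theorem~\ref{thm:formula}, the $Z$-polynomial of a Boolean-positive polytope is $\gamma$-positive.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item Simplicial polytopes, simple polytopes, and polytopes of dimension at most $4$ are Boolean-positive.
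\item If $P$ and $Q$ are Boolean-positive, then so are the polar $P^*$, the join $P*Q$, the free sum $P\oplus Q$ and the product $P\times Q$.
\item Stacking a pyramid on a facet and truncating a vertex preserve Boolean-positivity.
\item Let $P\subset\mathbb{R}^n$ be a Boolean-positive $n$-polytope with simplicial vertex figures, and let $I$ be a segment parallel to no facet of $P$. Then the Minkowski sum $P+I$ is Boolean-positive and has simplicial vertex figures.
\end{enumerate}
In particular, every polytope produced by these rules has a $\gamma$-positive $Z$-polynomial.
\end{theorem}

Part (b) covers all Hanner polytopes, which are built from segments by products and free sums. It also covers arbitrary products of simplicial polytopes. Part (d), applied repeatedly to a parallelepiped, covers all cubical zonotopes, that is, those whose generators are in general position.

\section{Background}

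All posets are finite and graded, with a minimum $\zero$ and a maximum $\one$. We refer to \cite{ec} for posets and to \cite{ziegler} for polytopes.

\subsection{The $\vc\vd$-index}\label{ssec:cd}

Let $P$ have rank $r\ge1$, and let $\va,\vb$ be noncommuting variables. Give a chain in $P\setminus\{\zero,\one\}$ the weight $z_1\cdots z_{r-1}$, where $z_i=\vb$ if the chain has an element of rank $i$, and $z_i=\va-\vb$ otherwise. The sum of these weights is $\Psi(P)$. If $P$ is Eulerian, then $\Psi(P)$ is an integer polynomial in $\vc=\va+\vb$ and $\vd=\va\vb+\vb\va$, in which $\vc^{r-1}$ has coefficient $1$ \cite{bayer-klapper}. We have $\Psi(P^*)=\Psi(P)^*$, where $u\mapsto u^*$ reverses every monomial.

Let $\Delta$ be the linear map given on $\va\vb$-monomials by
\[
\Delta(z_1\cdots z_n)=\sum_{i=1}^n z_1\cdots z_{i-1}\otimes z_{i+1}\cdots z_n.
\]
We abbreviate $\Delta u=\sum u'\otimes u''$. Then $\Delta\vc=2(1\otimes1)$, $\Delta\vd=\vc\otimes1+1\otimes\vc$, and $\Delta(uw)=\sum u'\otimes u''w+\sum uw'\otimes w''$. Ehrenborg and Readdy \cite{ehrenborg-readdy} proved that
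\begin{equation}\label{eq:coproduct}
\Delta\Psi(P)=\sum_{\zero<x<\one}\Psi([\zero,x])\otimes\Psi([x,\one]).
\end{equation}

\subsection{Operations on polytopes}\label{ssec:operations}

The face lattice of the join $P*Q$ is the Cartesian product of the two face lattices. The face lattice of the free sum $P\oplus Q$ is the Cartesian product of $P\setminus\{\one\}$ and $Q\setminus\{\one\}$, with a maximum adjoined. The product of polytopes satisfies $P\times Q=(P^*\oplus Q^*)^*$.

Hence every interval of $P*Q$ is the join of an interval of $P$ with an interval of $Q$, where a factor of rank $0$ can be dropped. Every interval of $P\oplus Q$ of positive rank is either such a join, or a free sum $[x,\one]\oplus[y,\one]$.

Suppose that two polytopes $P_1$ and $P_2$ of the same dimension meet in a common facet $H$. Let $P_1\#P_2$ be the poset of their proper faces other than $H$, with a maximum adjoined. Then
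\begin{equation}\label{eq:glue}
\Psi(P_1)+\Psi(P_2)=\Psi(P_1\#P_2)+\Psi(H)\,\vc.
\end{equation}
Indeed, the left side counts the chains of $P_1\#P_2$, a second copy of the chains strictly below $H$, and two copies of the chains ending in $H$. The last two groups have total weight $\Psi(H)(\va-\vb)+2\Psi(H)\vb$. The same identity holds for pointed cones.

\section{Generating functions}

This section describes how joins and free sums interact with a distinguished letter $\vd$. We use the quasisymmetric generating function of a poset, introduced by Ehrenborg \cite{ehrenborg}, and a variant adapted to free sums; compare \cite{tchebyshev}. Other recursions for these operations on $\vc\vd$-indices were found by Ehrenborg and Fox \cite{ehrenborg-fox}.

A \emph{word} is a sequence $\pi=\pi_1\cdots\pi_r$ of distinct real numbers. For $r\ge1$, its \emph{descent monomial} $[\pi]$ is $z_1\cdots z_{r-1}$, where $z_i=\va$ if $\pi_i<\pi_{i+1}$ and $z_i=\vb$ otherwise. Every $\va\vb$-monomial has this form. For words $\pi$ and $\sigma$ with no common letter, $\operatorname{Sh}(\pi,\sigma)$ denotes the set of their shuffles.

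\begin{proposition}\label{prop:shuffle}
There are commutative bilinear products $*$ and $\oplus$ on $\Z\langle\va,\vb\rangle$ such that
\[
[\pi]*[\sigma]=\sum_{\nu\in\operatorname{Sh}(\pi,\sigma)}[\nu],
\qquad
[\pi z]\oplus[\sigma z]=\sum_{\nu\in\operatorname{Sh}(\pi,\sigma)}[\nu z].
\]
In the second formula, $z$ is a common last letter, and $\pi$ or $\sigma$ may be empty. Moreover,
\[
\Psi(P*Q)=\Psi(P)*\Psi(Q)\qquad\text{and}\qquad\Psi(P\oplus Q)=\Psi(P)\oplus\Psi(Q).
\]
\end{proposition}

\begin{proof}
Take commuting variables $x_1,\dots,x_n$, with $n$ larger than all ranks involved. Let $L$ be the linear map sending $[\pi]$ to the fundamental quasisymmetric polynomial $\sum x_{i_1}\cdots x_{i_r}$. The sum is over $i_1\le\dots\le i_r$, with $i_j<i_{j+1}$ whenever $\pi_j>\pi_{j+1}$. By \cite{ehrenborg},
\begin{equation}\label{eq:multichains}
L(\Psi(P))=\sum_{\zero=y_0\le y_1\le\dots\le y_n=\one}\ \prod_{i=1}^n x_i^{\rho(y_i)-\rho(y_{i-1})}.
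\end{equation}
Let $L^\circ(u)$ be obtained from $L(u)$ by keeping only the terms divisible by $x_n$, and dividing them by $x_n$. Both $L$ and $L^\circ$ are injective in the relevant degrees: distinct monomial quasisymmetric polynomials have no common term, and each has a term divisible by $x_n$.

Passing to $L^\circ$ in \eqref{eq:multichains} selects the multichains with $y_{n-1}\ne\one$. The descriptions in Section~\ref{ssec:operations} therefore show that $L(\Psi(-))$ is multiplicative on joins and that $L^\circ(\Psi(-))$ is multiplicative on free sums.

The fundamental lemma on $P$-partitions \cite[Section~3.15]{ec} says that the $P$-partitions of a labeled poset are the disjoint union of those of its linear extensions. Applied to two disjoint chains, it gives $L([\pi])L([\sigma])=\sum_\nu L([\nu])$. Applied to two chains with a common maximum $z$, and restricted to the maps taking the value $n$ at $z$, it gives $L^\circ([\pi z])L^\circ([\sigma z])=\sum_\nu L^\circ([\nu z])$. So the products defined by
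\[
L(u*w)=L(u)L(w),\qquad L^\circ(u\oplus w)=L^\circ(u)L^\circ(w)
\]
have all the stated properties.
\end{proof}

Below, $M$ and $m$ stand for letters that are larger, respectively smaller, than all other letters in use. For nonempty words $\pi$ and $\eta$ we have
\begin{equation}\label{eq:peak}
[\pi]\,\vd\,[\eta]=[\pi M\eta]+[\pi m\eta].
\end{equation}

\begin{proposition}\label{prop:split}
For all $u,w,q\in\Z\langle\va,\vb\rangle$,
\begin{align}
(u\vd w)*q&=u\,\vd\,(w*q)+(u*q)\,\vd\,w+\sum(u*q')\,\vd\,(w*q''),\label{eq:join}\\
(u\vd w)\oplus q&=u\,\vd\,(w\oplus q)+\sum(u*q')\,\vd\,(w\oplus q'').\label{eq:sum}
\end{align}
\end{proposition}

\begin{proof}
Let $u=[\pi]$, $w=[\eta]$ and $q=[\sigma]$. A shuffle of $\pi M\eta$ with $\sigma$ consists of a factorization $\sigma=\sigma'\sigma''$, a shuffle of $\pi$ with $\sigma'$, and a shuffle of $\eta$ with $\sigma''$. The same holds with $m$ in place of $M$. Add the two expansions and use \eqref{eq:peak}. The factorizations with both factors nonempty are the terms of $\Delta q$, and the remaining two give the first two terms of \eqref{eq:join}.

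For \eqref{eq:sum}, write $w=[\eta z]$ and $q=[\sigma z]$, and argue in the same way. The factorizations with $\sigma'$ nonempty give the terms $[\sigma']\otimes[\sigma''z]$ of $\Delta q$. The one with $\sigma'$ empty gives $u\,\vd\,(w\oplus q)$.
\end{proof}

Define two linear operators by
\[
\Pi u=u*1,\qquad Du=\Pi u-u\vc.
\]
These are the pyramid operator and the associated derivation of \cite{ehrenborg-readdy}. In particular, $\Pi\beta_n=\beta_{n+1}$. Taking $q=1$ in \eqref{eq:join} gives
\begin{equation}\label{eq:leibniz}
\Pi(u\vd w)=(\Pi u)\,\vd\,w+u\,\vd\,(\Pi w),\qquad
D(u\vd w)=(\Pi u)\,\vd\,w+u\,\vd\,(Dw).
\end{equation}
Shuffling a single letter into $\pi M$, or into $\pi m$, gives
\begin{equation}\label{eq:last}
\Pi(u\va)=(\Pi u)\va+u\va\vb,\qquad\Pi(u\vb)=(\Pi u)\vb+u\vb\va.
\end{equation}
The sum of these two identities is $\Pi(u\vc)=(\Pi u)\vc+u\vd$, which can be rewritten as
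\begin{equation}\label{eq:commute}
D\Pi u=\Pi Du+u\vd.
\end{equation}

Stanley \cite{stanley-cd} expanded the $\vc\vd$-index of a simplicial polytope in terms of its $h$-vector. We need the following version in terms of the $g$-vector.

\begin{proposition}\label{prop:simplicial}
Let $P$ be a simplicial polytope of rank $r$, with $h$-vector $(h_0,\dots,h_{r-1})$. Put $g_0=1$ and $g_i=h_i-h_{i-1}$ for $i\ge1$. Then
\[
\Psi(P)=\sum_{0\le i<r/2}g_i\,(D\Pi)^i\beta_{r-2i}.
\]
\end{proposition}

\begin{proof}
Put $A=L^\circ(\va)=x_1+\dots+x_n$ and $B=L^\circ(\vb)=x_1+\dots+x_{n-1}$. All proper faces of $P$ are simplices, so \eqref{eq:multichains} gives
\[
L^\circ(\Psi(P))=\sum_{y\ne\one}B^{\rho(y)}(A-B)^{r-1-\rho(y)}=\sum_{j=0}^{r-1}h_jB^jA^{r-1-j}.
\]
For a simplex of rank $\ell$, this reads $L^\circ(\beta_\ell)=\sum_{j=0}^{\ell-1}B^jA^{\ell-1-j}$. The symmetry $h_j=h_{r-1-j}$ now yields
\[
L^\circ(\Psi(P))=\sum_{0\le i<r/2}g_i\,(AB)^iL^\circ(\beta_{r-2i}).
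\]
It remains to prove that $(u\oplus\vb)\oplus\va=D\Pi u$ for every $u$.

Since $\vb=[Mz]$, the product $[\pi z]\oplus\vb$ is obtained by inserting $M$ into $\pi z$ in every position but the last. Hence $u\oplus\vb=\Pi u-u\va$, and likewise $u\oplus\va=\Pi u-u\vb$. By \eqref{eq:last},
\[
(u\oplus\vb)\oplus\va=\Pi^2u-\Pi(u\va)-(\Pi u)\vb+u\va\vb=\Pi^2u-(\Pi u)\vc=D\Pi u.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}

Put $t=v^2$ and $s=v-v^{-1}$, and let a bar denote the substitution $v\mapsto v^{-1}$. Define a linear map $G\colon\Z\langle\vc,\vd\rangle\to v\Z[v]$ by
\begin{equation}\label{eq:G}
G(1)=v,\qquad G(u\vc)=s\,G(u)+\tau(u),\qquad G(u\vd)=v\,\tau(u),
\end{equation}
where $\tau(u)$ is the coefficient of $v$ in $G(u)$. The next statement is a form of a result of Bayer and Ehrenborg \cite{bayer-ehrenborg}. We include a proof to fix the normalization.

\begin{proposition}\label{prop:G}
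If $P$ is Eulerian of rank $r\ge1$, then $G(\Psi(P))=v^rg_P(v^{-2})$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the linear map that sends $\vc^{n}$ to $s^{n+1}$ and kills every monomial containing $\vd$. Put $\Theta(u)=\kappa(u)+\sum\overline{G(u')}\,\kappa(u'')$. We claim that $\Theta=G-\overline{G}$. Both sides send $1$ to $s$. If they agree on $u$, then
\begin{align*}
\Theta(u\vc)&=s\,\Theta(u)+2s\,\overline{G(u)}=s\,G(u)+s\,\overline{G(u)}=G(u\vc)-\overline{G(u\vc)},\\
\Theta(u\vd)&=s\,\overline{G(u\vc)}+s^2\,\overline{G(u)}=s\,\tau(u)=G(u\vd)-\overline{G(u\vd)}.
\end{align*}
This proves the claim.

Let $f=v^rg_P(v^{-2})$. By \eqref{eq:coproduct} and induction on $r$, condition (iii) divided by $v^r$ says that $f-\overline f=\Theta(\Psi(P))$. Condition (ii) says that $f\in v\Z[v]$. Such a polynomial is determined by $f-\overline f$, so $f=G(\Psi(P))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
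We have $G(u\vd)=\tau(u)G(1)$. By \eqref{eq:G}, appending a letter to a polynomial changes its image under $G$ by a fixed linear map. Therefore
\begin{equation}\label{eq:Gsplit}
G(u\vd w)=\tau(u)\,G(w),\qquad\tau(u\vd w)=\tau(u)\,\tau(w).
\end{equation}
Boolean lattices have $g$-polynomial $1$, so $G(\beta_n)=v^n$. Thus $\tau(\beta_1)=1$, and $\tau(\beta_n)=0$ for $n\ge2$. It follows that $G$ sends $\vd^k\beta_n$ to $v^n$ and kills all other elements of the Boolean basis. Together with Proposition~\ref{prop:G}, applied to $P$ and to $P^*$, this proves the assertions about $g_P(t)$ and $g_{P^*}(t)$. It also shows that $\tau(u^*)=\tau(u)$, since both sides are $1$ on the basis elements $\vd^k$ and $0$ on all others.

Put $H(u)=\overline{G(u^*)}$. Reversing \eqref{eq:G} and \eqref{eq:Gsplit} gives
\[
H(\vc w)=-s\,H(w)+\tau(w),\qquad H(u\vd w)=H(u)\,\tau(w).
\]
Define a linear map by $\cZ(u)=G(u)+H(u)+\sum G(u')H(u'')$. By \eqref{eq:Z}, \eqref{eq:coproduct} and Proposition~\ref{prop:G}, we have $\cZ(\Psi(P))=v^{-r}Z_P(v^2)$. In particular, $\cZ(\beta_n)=(v+v^{-1})^n$.

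We claim that
\begin{equation}\label{eq:derivation}
\cZ(u\vd w)=\cZ(u)\,\tau(w)+\tau(u)\,\cZ(w).
\end{equation}
To see this, expand
\[
\Delta(u\vd w)=\sum u'\otimes u''\vd w\;+\;u\otimes\vc w\;+\;u\vc\otimes w\;+\;\sum u\vd w'\otimes w''.
\]
The first sum, together with the term $H(u\vd w)$, contributes $(\cZ(u)-G(u))\,\tau(w)$ to $\cZ(u\vd w)$. The last sum, together with the term $G(u\vd w)$, contributes $\tau(u)\,(\cZ(w)-H(w))$. The two middle terms contribute
\[
G(u)\bigl(-s\,H(w)+\tau(w)\bigr)+\bigl(s\,G(u)+\tau(u)\bigr)H(w)=G(u)\,\tau(w)+\tau(u)\,H(w).
\]
Adding the three contributions proves \eqref{eq:derivation}.

Iterating \eqref{eq:derivation}, we obtain
\[
\cZ(\beta_{n_0}\vd\cdots\vd\beta_{n_k})=\sum_{i=0}^k(v+v^{-1})^{n_i}\prod_{\ell\ne i}\tau(\beta_{n_\ell}).
\]
The $i$th summand vanishes unless the basis element is $\vd^i\beta_{n_i}\vd^{k-i}$. If this element has degree $r-1$, then $n_i=r-2k$, and $v^r(v+v^{-1})^{r-2k}=t^k(1+t)^{r-2k}$. This gives the formula for $Z_P(t)$.
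\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

If $u,w\in\cK$, then clearly $u\vd w\in\cK$. Also $u^*\in\cK$, because $\beta_n^*=\beta_n$. Hence Boolean-positivity is preserved by polarity.

\begin{proposition}\label{prop:operators}
The operators $\Pi$ and $D$ map $\cK$ to itself. Consequently, $\Psi(P)\in\cK$ for every simplicial polytope $P$.
\end{proposition}

\begin{proof}
For $\Pi$, use $\Pi\beta_n=\beta_{n+1}$ and \eqref{eq:leibniz}, and induct on the number $k$ in \eqref{eq:basis}. Next, $D\beta_1=0$, and \eqref{eq:commute} gives
\[
D\beta_{n+1}=\Pi D\beta_n+\beta_n\vd\beta_1.
\]
So $D\beta_n\in\cK$ for all $n$; this also follows from Purtill's recursion for $\beta_n$ \cite{purtill}. Now \eqref{eq:leibniz} and induction on $k$ show that $D$ preserves $\cK$.

The numbers $g_i$ of a simplicial polytope of rank $r$ are nonnegative for $i<r/2$, by Stanley's theorem \cite{stanley-g}. The last assertion thus follows from Proposition~\ref{prop:simplicial}.
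\end{proof}

\begin{proposition}\label{prop:closure}
If $u\in\cK$ and $Q$ is Boolean-positive, then $u*\Psi(Q)$ and $u\oplus\Psi(Q)$ lie in $\cK$.
\end{proposition}

\begin{proof}
We may assume that $u$ is a basis element \eqref{eq:basis}. Consider a class of polytopes that is closed under taking intervals of positive rank. If $k\ge1$, write $u=u_1\vd u_2$ with basis elements $u_1$ and $u_2$. By \eqref{eq:coproduct} and Proposition~\ref{prop:split}, the two assertions for $u$ and $Q$ follow from the two assertions for $u_1$, $u_2$ and the intervals of $Q$. So, to prove the proposition for all $Q$ in the class, it suffices to treat $u=\beta_n$.

Apply this first to the class of simplices. Here $\beta_n*\beta_\ell=\beta_{n+\ell}$. Moreover, $\beta_n\oplus\beta_\ell$ is the $\vc\vd$-index of a free sum of two simplices, which is a simplicial polytope. It lies in $\cK$ by Proposition~\ref{prop:operators}. Thus $w*\beta_n$ and $w\oplus\beta_n$ lie in $\cK$ for all $w\in\cK$ and all $n$.

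Now apply it to the class of all Boolean-positive polytopes. Both products are commutative, so the case $u=\beta_n$ is the previous paragraph with $w=\Psi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Intervals of simplicial polytopes are simplicial polytopes, so Proposition~\ref{prop:operators} handles them. Simple polytopes follow by polarity.

In dimension at most $4$, Theorem~\ref{thm:formula} identifies every coefficient in the Boolean basis with a coefficient of $g_P(t)$ or of $g_{P^*}(t)$, except for that of $\beta_2\vd\beta_2=\vc\vd\vc$ in dimension $4$. The linear coefficient of $g_P(t)$ is $f_0-r\ge0$, where $f_i$ counts $i$-dimensional faces. The quadratic coefficient is nonnegative by a theorem of Kalai \cite{kalai}. Finally, the monomial $\vc\vd\vc$ has coefficient $f_1-f_0$ in $\Psi(P)$ and coefficient $5$ in $\beta_5$. Hence $\langle\beta_2\vd\beta_2\rangle_P=f_1-f_0-5$, which is nonnegative because $f_1\ge2f_0$ and $f_0\ge5$.

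(b) By Section~\ref{ssec:operations} and Propositions~\ref{prop:shuffle} and~\ref{prop:closure}, every interval of positive rank in $P*Q$ or $P\oplus Q$ has $\vc\vd$-index in $\cK$. Products follow from free sums by polarity.

In (c) and (d) we may assume that the dimension is at least $2$.

(c) Let $P'$ be obtained by stacking a pyramid $R$ on a facet $F_0$ of $P$, so that its face lattice is $P\#R$. The pyramid $R$ is Boolean-positive by (b). Every interval of $P'$ is isomorphic to an interval of $P$ or of $R$, except possibly the intervals $[F,P']$ with $F\subsetneq F_0$. For these, we apply \eqref{eq:glue} to $[F,P]$ and $[F,R]$. The latter is the pyramid over $[F,F_0]$, so
\[
\Psi([F,P'])=\Psi([F,P])+D\Psi([F,F_0]).
\]
This lies in $\cK$ by Proposition~\ref{prop:operators}. Truncating a vertex is the polar operation.

(d) Let $\Sigma$ be the normal fan of $P$. With a maximum adjoined, its poset of cones is $P^*$. The normal fan of $P+I$ is obtained by cutting $\Sigma$ with the hyperplane $I^\perp$. By hypothesis, this hyperplane contains no ray of $\Sigma$, and every nonzero cone of $\Sigma$ is a cone over a simple polytope. Each cone $\sigma$ that is cut is replaced by two halves $\sigma_+,\sigma_-$ and a wall $\sigma_0$. A hyperplane missing the vertices of a simple polytope cuts it into simple polytopes, so these three are again cones over simple polytopes. In particular, $P+I$ has simplicial vertex figures.

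Cut the cones one at a time, in order of increasing dimension. When $\sigma$ is cut, its boundary has already been subdivided, and the cones above it are still intact. Just before the cut, the interval below $\sigma$ is therefore $\sigma_+\#\sigma_-$. By \eqref{eq:glue}, replacing the chains through $\sigma$ with the chains through $\sigma_+$ or $\sigma_-$ changes $\Psi$ by $\Psi(\sigma_0)\,\vc\vb\,\Psi([\sigma,\one])$. The chains through $\sigma_0$ that avoid $\sigma_\pm$ add $\Psi(\sigma_0)\,\vb(\va-\vb)\,\Psi([\sigma,\one])$. Since $\vc\vb+\vb(\va-\vb)=\vd$, we get
\[
\Psi((P+I)^*)=\Psi(P^*)+\sum_{\sigma\text{ cut}}\Psi(\sigma_0)\,\vd\,\Psi([\sigma,\one]),
\]
where $[\sigma,\one]$ is an interval of $P^*$. Cutting formulas of this kind go back to \cite{stanley-cd,BER}. The right side lies in $\cK$, by (a) and the hypothesis on $P$.

Any other interval of $P+I$ lies in a vertex figure or in a proper face. The vertex figures are covered by (a). A proper face is a translate of a face $F$ of $P$, or a prism $F\times I$, and is covered by (b).

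The final assertion of the theorem follows from Theorem~\ref{thm:formula}.
\end{proof}

\begin{example}
Let $P$ be the free sum of a $3$-cube and a segment. This Hanner polytope is neither simple nor simplicial. We have $\beta_5=\vc^4+3\vd\vc^2+5\vc\vd\vc+3\vc^2\vd+4\vd^2$, and
\begin{align*}
\Psi(P)&=\vc^4+8\vd\vc^2+18\vc\vd\vc+10\vc^2\vd+20\vd^2\\
&=\beta_5+5\,\vd\beta_3+13\,\beta_2\vd\beta_2+7\,\beta_3\vd+4\,\vd^2.
\end{align*}
Theorem~\ref{thm:formula} gives $g_P(t)=1+5t+4t^2$, $g_{P^*}(t)=1+7t+4t^2$, and
\begin{align*}
Z_P(t)&=(1+t)^5+(5+7)\,t(1+t)^3+(4+4+4)\,t^2(1+t)\\
&=1+17t+58t^2+58t^3+17t^4+t^5.
\end{align*}
\end{example}

\section{Final remarks}

\subsection{Arbitrary polytopes}

We know of no polytope whose $\vc\vd$-index lies outside $\cK$, and we have not been able to rule one out.

\begin{problem}
Is every convex polytope Boolean-positive?
\end{problem}

By Theorem~\ref{thm:formula}, a positive answer would give the $\gamma$-positivity of all $Z$-polynomials of polytopes, and it would contain the nonnegativity of the toric $g$-polynomial \cite{karu}. Since $\langle\beta_r\rangle_P=1$, it would also contain the theorem of Billera and Ehrenborg \cite{billera-ehrenborg} that the simplex minimizes the $\vc\vd$-index. By Theorem~\ref{thm:main}, a counterexample of least dimension has dimension at least $5$, and is not a join, product or free sum of polytopes of smaller dimension.

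\subsection{Regular cell decompositions of spheres}

Nonnegativity of the ordinary coefficients of the $\vc\vd$-index is not enough for these conclusions. The circle with two vertices and two edges has $\vc\vd$-index $\vc^2=\beta_3-\vd$. Its $Z$-polynomial is $(1+t)^3-2t(1+t)$, which is not $\gamma$-positive.

\end{document}
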